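# Vortex solitons and exact vortex lattices in an active optical cavity with untruncated gain saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal map of a laser with a uniform thin gain slice and a sharp diaphragm is solved without expanding either the kernel or the saturable gain. In confocal geometry, infinitely many bright solitons of each topological charge exist exactly when the pump exceeds threshold, at any detuning. Dark vortices exist for each nonzero charge, and those of least free energy are stable for a thin slice. In plane-parallel, confocal and quasiconfocal geometries, a square vortex lattice is found in closed form for every pump above threshold. For a suitable diaphragm it is linearly stable against all finite-power perturbations, provided the cavity is confocal or the detuning is zero.

## 1. Introduction.

Locking of transverse modes [1] produces localized and periodic patterns in laser output. When the gain saturates, these patterns are fixed points of a nonlinear round-trip map [2–4]. Okulov [5] approximated this map by a complex Swift–Hohenberg equation and proposed chirped secant, elliptic and vortex solutions.

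The established exact solutions of such equations concern polynomial nonlinearities in one dimension. Maruno, Ankiewicz and Akhmediev [6] found cubic and quintic Swift–Hohenberg waves under constraints on the coefficients. Conte, Musette, Ng and Wu [7] listed all meromorphic waves of the cubic and quintic Ginzburg–Landau equations. In higher dimensions, standing waves of the complex Ginzburg–Landau equation were constructed by perturbation from the real case [8]. For the confocal map, the secant soliton of [9] requires a cubic expansion, and the two-dimensional solitons there are numerical. Square vortex lattices are known from amplitude equations [10, 11], from experiment [12] and from studies of nonlocal maps [9, 13].

Here the map itself is treated, in two dimensions and arbitrarily far above threshold. We first show that secant and Jacobi profiles cannot satisfy the saturable Swift–Hohenberg equation. We then prove the existence of localized eigenmodes (Theorems 1 and 2) and obtain an exact lattice together with its stability (Theorems 3 and 4). To our knowledge these results are new for untruncated saturation. The localized modes are obtained only in confocal geometry, and not in closed form.

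## 2. Order parameter equation.

The field on the gain slice after $n$ round trips obeys the nonlocal map [4, 5]

$$E_{n+1}=Kf(E_n),\qquad K=R\,e^{i\tau\Delta}P,\qquad 0<R<1. \tag{1}$$

The operator $e^{i\tau\Delta}$ is the Fresnel transform, with Fourier multiplier $e^{-i\tau|\mathbf k|^2}$. The projector $P$ describes a sharp diaphragm in the far-field plane, which transmits the closed disc $|\mathbf k|\le\rho$.

For a plane-parallel cavity of length $L_R$ and carrier wave number $k_0$ one has $\tau=L_R/k_0$. A confocal cavity has $\tau=0$, and a quasiconfocal one has small $\tau$. The image inversion of a confocal trip commutes with (1) and is removed by relabelling the axes. An *eigenmode* is a nonzero solution of $Kf(E)=e^{i\Omega}E$.

Let $X$ be the space of finite-power fields with $PE=E$. Its real scalar product is $(E,E')=\mathrm{Re}\int\bar EE'$, with norm $\|E\|$. We use the following standard properties of band-limited functions.

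- Fields in $X$ are continuous, vanish at infinity, and satisfy $\|E\|_\infty\le C\|E\|$ and $\|\nabla E\|\le\rho\|E\|$.
- Weak convergence in $X$ implies locally uniform convergence.
- A bounded field with spectrum in the disc has Lipschitz constant at most $\rho\|E\|_\infty$ (Bernstein's inequality). The projector $P$ leaves it unchanged.

## 3. Model.

The slice is the two-level medium of [5], uniformly pumped. With intensity measured in saturation units,

$$f(E)=E+gsE,\qquad s=\frac1{1+I},\qquad I=|E|^2,\qquad g=\tfrac12\sigma N_0L_a(1-i\Delta\omega T_2). \tag{2}$$

Here $\sigma$ is the cross section, $N_0$ the inversion, $L_a$ the thickness and $\Delta\omega T_2$ the detuning. We assume $\mathrm{Re}\,g>0$. The expansion in [5] leads to

$$\partial_tE+M_0E+M_2\Delta E+M_4\Delta^2E=\frac{g'E}{1+|E|^2},\qquad (M_2,M_4)\ne0. \tag{3}$$

**Proposition.** *Let $E=u(x-vt)e^{i\Omega t}$ solve (3), and put $u^*(x)=\overline{u(\bar x)}$. Suppose $u$ and $u^*$ continue analytically along a segment from the real axis up to, but excluding, a point $x_0\in\mathbb C$. Then $uu^*$ does not tend to infinity at $x_0$.*

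*Proof.* Otherwise $1/(1+uu^*)$ is bounded on the segment near $x_0$. There $u$ and $u^*$ solve linear differential equations with bounded coefficients and constant leading coefficient. By Gronwall's inequality both are bounded, a contradiction. ∎

For the chirped secant $u=\chi(\mathrm{sech}^{1+i\theta}\chi x+\vartheta)$ of [5], $uu^*\to\infty$ as $x\to i\pi/2\chi$. Nondegenerate sn, cn and dn also have poles on the imaginary axis. None of these profiles therefore solves (3) with the saturation retained, and we return to (1).

If $R|1+g|\le1$, then $R|f(E)|<|E|$ wherever $E\neq0$. In that case there is no finite-power or periodic eigenmode. From now on the pump is above threshold:

$$R|1+g|>1. \tag{4}$$

Since $|1+g\lambda|$ increases with $\lambda\ge0$, there is a unique $\lambda\in(0,1)$ with $R|1+g\lambda|=1$. Put

$$w=\frac g{1+g\lambda},\qquad G(E)=P[(\lambda-s)E],$$

and note that $\mathrm{Re}(1/w)=\lambda+\mathrm{Re}(1/g)$. For $PE=E$ the map becomes

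$$Kf(E)=R(1+g\lambda)\,e^{i\tau\Delta}\,[E-wG(E)]. \tag{5}$$

A solution of $G(E)=0$ is thus an eigenmode if $\tau=0$, or if its spectrum lies on one circle. The detuning enters this equation only through the real number $\lambda$.

The equation $G=0$ is variational, with free energy density

$$F(I)=\lambda(1+I)-1-\ln[\lambda(1+I)],\qquad F'=\lambda-s .$$

The density is positive except at $I=A_0^2=1/\lambda-1$. The derivative of $E\mapsto sE$ is the real-linear symmetric map

$$H\delta=s\delta-2s^2E\,\mathrm{Re}(\bar E\delta). \tag{6}$$

Its pointwise eigenvalues are $s$ and $2s^2-s$, and both lie in $[-\tfrac18,1]$.

## 4. Localized structures.

In this section $\tau=0$, and lengths are scaled so that $\rho=1$.

**Theorem 1.** *Under (4), for every integer $S$ there are infinitely many finite-power eigenmodes $E=u(r)e^{iS\varphi}$ with real $u$. Their powers are unbounded, and each satisfies $|E|\le C(1+r)^{-3/2}$. A finite-power eigenmode also exists in one transverse dimension.*

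*Proof.* Let $X_S\subset X$ consist of the fields $u(r)e^{iS\varphi}$ with real $u$. It is infinite-dimensional, since the Hankel transform of $u$ is an arbitrary real square-integrable function on $[0,1]$. The kernel of $P$ is real and radial, so $G$ maps $X_S$ into itself. The even $C^1$ functional

$$J(E)=\int[\ln(1+I)-\lambda I]$$

has gradient $-2G$, so its nonzero critical points are eigenmodes.

We use the symmetric mountain pass theorem [14] with Cerami's compactness condition [15]. It states that an even $C^1$ functional on an infinite-dimensional Hilbert space, with $J(0)=0$, has unbounded critical values if:

1. $J\ge\text{const}>0$ on a small sphere;
2. on each finite-dimensional subspace, $J\le0$ outside a bounded set;
3. every sequence with $J(E_\nu)\to c>0$ and $(1+\|E_\nu\|)\|J'(E_\nu)\|\to0$ has a convergent subsequence.

Put $\kappa=1-\lambda$. Condition 1 follows from $J\ge\kappa\|E\|^2-C\|E\|^4$. For $\|v\|=1$, the quotient $J(tv)/t^2$ decreases to $-\lambda$ as $t\to\infty$. By Dini's theorem the convergence is uniform on finite-dimensional spheres, which gives condition 2.

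For condition 3, let $\Theta(I)=\ln(1+I)-I/(1+I)$, which increases from $0$ to $\infty$. Along the sequence,

$$\int\Theta(I_\nu)=J(E_\nu)-\tfrac12(J'(E_\nu),E_\nu)\to c,\qquad \kappa\|E_\nu\|^2=\int(1-s_\nu)I_\nu+o(1). \tag{7}$$

The first relation bounds the measure of the set $\{I_\nu>\kappa/2\}$. Outside that set $1-s_\nu\le\kappa/2$. The second relation therefore gives

$$\|E_\nu\|^2\le C\|E_\nu\|_\infty^2+o(1).$$

Suppose $\|E_\nu\|\to\infty$. Then the fields $v_\nu=E_\nu/\|E_\nu\|$ have sup norms bounded below. After translations, a subsequence converges locally uniformly to a nonzero continuous function. Hence the translated $I_\nu$ tend to infinity on an open set, which contradicts (7) by Fatou's lemma. So the sequence is bounded, and we may assume $E_\nu\rightharpoonup E$.

The radial estimate of Strauss [16] reads here

$$|u(r)|^2\le2\int_r^\infty|uu'|\,dr'\le\frac{\|E\|^2}{\pi r}. \tag{8}$$

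It makes the convergence $E_\nu\to E$ uniform on the plane. Since $1-s$ vanishes at infinity, $(1-s_\nu)E_\nu\to(1-s)E$ in $L^2$. The relation $\kappa E_\nu=P[(1-s_\nu)E_\nu]+o(1)$ now gives strong convergence. Thus the critical values are unbounded. So are the powers, because $J\le\kappa\|E\|^2$.

For the decay, write $\kappa E=h*[(1-s)E]$, where the kernel $h=J_1(r)/2\pi r$ of $P$ is $O(r^{-3/2})$ and square integrable. Let $M(r)=\sup_{|\mathbf r|\ge r}|E|$. Splitting the convolution at radius $r/2$ and using $|(1-s)E|\le|E|^3$ gives

$$M(r)\le Cr^{-3/2}+CM(r/2)^2.$$

Starting from (8), two applications give $M=O(r^{-3/2})$.

In one dimension, work with real fields in $X$. Conditions 1 and 2 alone provide a sequence as in condition 3 [17], and the argument above shows that it is bounded. Since $\Theta\le I^2/2$, relation (7) prevents $\|E_\nu\|_\infty\to0$. After translations there is a nonzero weak limit $E$. Pointwise convergence and boundedness in $L^2$ give $s_\nu E_\nu\rightharpoonup sE$, so $G(E)=0$. ∎

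These bright solitons are unstable, because a remote weak wave packet is amplified by the factor $R|1+g|>1$. Stable localized structures exist on the lasing background $|E|=A_0$.

Consider bounded fields with spectrum in the unit disc and finite free energy

$$\Phi(E)=\int F(|E|^2)\,d^2\mathbf r .$$

Such fields are uniformly continuous, so $|E|\to A_0$ at infinity. Their *charge* is the winding number on a large circle. Let $\mathcal C$ denote either of two classes:

- $\mathcal C_S$, the fields $u(r)e^{iS\varphi}$ with complex $u$ and fixed $S\ne0$;
- $\mathcal C_*$, all fields of nonzero charge, with no symmetry imposed.

**Theorem 2.** *Assume (4).*

*(a) $\Phi$ attains its minimum $\Phi_{\min}$ on $\mathcal C$, and every minimizer is an eigenmode.*

*(b) Suppose also $\mathrm{Re}(1/g)\ge1/16$. Then the map preserves $\mathcal C$ and does not increase $\Phi$. For each $\varepsilon>0$ there is $\eta>0$ with the following property. If $E_0\in\mathcal C$ and $\Phi(E_0)<\Phi_{\min}+\eta$, then for every $n$ some minimizer $E$ satisfies $\sup\big||E_n|-|E|\big|<\varepsilon$.*

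*Proof.* We use concentration-compactness, in the way introduced for stability problems by Cazenave and Lions [18].

The classes are not empty. Convolve $A_0e^{iS\varphi}$ with a radial Schwartz function of unit integral and spectrum in the disc. The result differs from $A_0e^{iS\varphi}$ by $O(r^{-2})$, so it lies in $\mathcal C_S\subset\mathcal C_*$.

Since $(\lambda-s)^2I\le CF(I)$, finite free energy implies $G(E)\in X$. Taylor's formula and (6) give, for $\delta\in X$,

$$\Phi(E+\delta)\le\Phi(E)+2(G(E),\delta)+(\lambda+\tfrac18)\|\delta\|^2. \tag{9}$$

Adding $\delta$ does not change the charge, and $G(E)$ has the rotational symmetry of $E$. Taking $\delta=-tG(E)$ with small $t>0$ shows that a minimizer has $G(E)=0$.

Let $E_\nu$ be any minimizing sequence, and put $M_\nu=\|E_\nu\|_\infty$. By Bernstein's inequality, $|E_\nu|\ge M_\nu/2$ on some disc of radius $1/4$. Since $F(I)\to\infty$ as $I\to\infty$, the $M_\nu$ are bounded by some $M$. The sequence is therefore equicontinuous. Any locally uniform limit has spectrum in the disc, and $\Phi\le\Phi_{\min}$ by Fatou's lemma. In $\mathcal C_S$ the limit retains the symmetry, which proves (a) for that class.

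In $\mathcal C_*$ we must keep the charge from escaping. Let $Z_\nu=\{|E_\nu|\le A_0/2\}$ and $r_0=A_0/4M$. A disc of radius $r_0$ centred in $Z_\nu$ has $|E_\nu|\le3A_0/4$ throughout, so it carries a fixed positive free energy. Hence $Z_\nu$ is covered by a bounded number of discs of radius $2r_0$.

Pass to a subsequence along which each distance between their centres is bounded or tends to infinity. Then $Z_\nu$ lies in finitely many open discs of a fixed radius $\ell$ that move apart. The winding numbers on their boundaries add up to the charge, so one of them is nonzero. Translate that disc to the origin and take a locally uniform limit $E$. It has $|E|\ge A_0/2$ for $r\ge\ell$ and nonzero winding number on $r=\ell$. Thus $E\in\mathcal C_*$, which proves (a).

In both classes $\Phi(E_\nu)\to\Phi(E)$. The free energy of $E_\nu$ outside a sufficiently large disc is therefore arbitrarily small for large $\nu$. By the Lipschitz bound, $|E_\nu|$ is uniformly close to $A_0$ at points more than unit distance outside that disc. So every minimizing sequence has a subsequence that, after translations, satisfies $|E_\nu|\to|E|$ uniformly on the plane.

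By (5), one round trip is $E\mapsto E-wG(E)$ up to a constant phase. It preserves $\mathcal C$, and (9) gives

$$\Phi(E_{n+1})\le\Phi(E_n)-|w|^2\left(\lambda+2\,\mathrm{Re}\frac1g-\frac18\right)\|G(E_n)\|^2\le\Phi(E_n).$$

If (b) failed, the offending iterates would form a minimizing sequence whose moduli stay at distance at least $\varepsilon$ from those of all minimizers. This contradicts the preceding paragraph. ∎

By (9), part (b) applies to every small perturbation $\delta\in X$ of a minimizer in $\mathcal C_*$. At resonance its hypothesis is $g\le16$, which any thin slice satisfies. We do not determine which nonzero charge has the least free energy.

## 5. Periodic structures.

Now $\tau$ is arbitrary. Angle brackets denote spatial averages, and $\mathbf K(m)$ is the complete elliptic integral of modulus $m$.

**Theorem 3.** *Assume (4) and $q\le\rho<\sqrt5\,q$. The equation*

$$\lambda=\frac{1-m}{m}\left[1-\frac2\pi(1-m)\mathbf K(m)\right] \tag{10}$$

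*has a unique root $m\in(0,1)$. The square vortex lattice*

$$E=A(\sin qx+i\sin qy),\qquad A^2=\frac m{1-m}, \tag{11}$$

*is an exact eigenmode of (1)–(2), with $e^{i\Omega}=R(1+g\lambda)e^{-i\tau q^2}$.*

*Proof.* Scale lengths so that $q=1$. Put $Y=\sin^2x+\sin^2y$, so that $s=1/(1+A^2Y)$.

The function $s\sin x$ is odd in $x$, even in $y$, and contains only frequencies of the form (odd, even). Apart from $(\pm1,0)$, these have length at least $\sqrt5$. Hence

$$P[s\sin x]=2\langle s\sin^2x\rangle\sin x=\langle sY\rangle\sin x,$$

and likewise for $\sin y$. So $G(E)=0$ exactly when $\langle sY\rangle=\lambda$. This average decreases strictly from $1$ to $0$ as $A$ grows, so there is exactly one solution.

Finally, $A^2\langle sY\rangle=1-\langle s\rangle$. Averaging over $y$ and substituting $\tan\psi=\sqrt{1+A^2}\,\tan x$ gives

$$\langle s\rangle=\frac2\pi\int_0^{\pi/2}\frac{dx}{\sqrt{(1+A^2\sin^2x)(1+A^2+A^2\sin^2x)}}=\frac{2\,\mathbf K(m)}{\pi(1+A^2)},$$

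which is (10). ∎

The same argument gives exact rolls $B\sin qx$ for $q\le\rho<3q$, with $\sqrt{1+B^2}=\tfrac12\big(\sqrt{1+8/\lambda}-1\big)$.

**Theorem 4.** *Assume (4) and $q\le\rho<\sqrt2\,q$. Suppose that $\tau=0$ or that $g$ is real.*

*(a) All solutions of the map linearized at (11) remain bounded in $L^2(\mathbb R^2)$.*

*(b) Let $\rho^2<q^2(1+N^{-2})$ for an integer $N\geq1$. Then every small perturbation of period $2\pi N/q$ in $x$ and $y$ relaxes exponentially, under the nonlinear map, to a shifted and phase-rotated copy of (11).*

*(c) If $\rho=q$, every small perturbation in $L^2(\mathbb R^2)$ decays exponentially under the nonlinear map.*

*Proof.* Take $q=1$. Any perturbation is band-limited after one trip. In the frame rotating with $\Omega$, the linearization of (5) is

$$\delta\mapsto U(\delta-wD\delta),\qquad D=P(\lambda-H),\qquad U=e^{i\tau(\Delta+1)}. \tag{12}$$

The operator $D$ is symmetric, and its quadratic form $Q$ has density $(\lambda-s)|\delta|^2+2s^2(\mathrm{Re}\,\bar E\delta)^2$. The main task is to prove $0\le D\le2\lambda$.

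*Step 1: four waves.* Let $V$ consist of the fields

$$\delta=a\sin x+b\sin y+c\cos x+d\cos y,$$

with $a=a_1+ia_2$ and similarly for $b,c,d$. Let $Q_0$ be the average density on $V$. We have

$$\frac{\mathrm{Re}\,\bar E\delta}A=a_1\sin^2x+b_2\sin^2y+(a_2+b_1)\sin x\sin y+c_1\sin x\cos x+c_2\cos x\sin y+d_1\sin x\cos y+d_2\sin y\cos y .$$

The weight $s$ is even and $\pi$-periodic in each variable. By parity, the only cross term that survives averaging is the one between $a_1$ and $b_2$.

Theorem 3 gives $\langle s\sin^2x\rangle=\lambda/2$. The identity $\langle\partial_x(s\sin x\cos x)\rangle=0$ then gives

$$\langle s\cos^2x\rangle-\lambda/2=2A^2\langle s^2\sin^2x\cos^2x\rangle .$$

This cancels the terms in $c_1^2$ and $d_2^2$. The coefficient of $c_2^2$ becomes $2A^2\langle s^2\cos^2x\,(\sin^2y-\sin^2x)\rangle$. Symmetrizing in $x$ and $y$, we obtain

$$\begin{aligned}Q_0={}&2A^2\langle s^2(a_1\sin^2x+b_2\sin^2y)^2\rangle+2A^2(a_2+b_1)^2\langle s^2\sin^2x\sin^2y\rangle\\&+A^2(c_2^2+d_1^2)\langle s^2(\sin^2x-\sin^2y)^2\rangle .\end{aligned} \tag{13}$$

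Thus $Q_0\ge0$, and its kernel is the real span of $iE$, $\partial_xE$ and $\partial_yE$.

For the upper bound, put $\delta'=a\sin x+b\sin y$ and use $s^2I\le s$. The first line of (13) equals

$$2\langle s^2(\mathrm{Re}\,\bar E\delta')^2\rangle\le2\langle s|\delta'|^2\rangle=2\lambda\langle|\delta'|^2\rangle.$$

The coefficient of $c_2^2+d_1^2$ is at most $A^2\langle s^2Y^2\rangle\le\langle sY\rangle=\lambda$. Therefore $Q_0\le2\lambda\langle|\delta|^2\rangle$.

*Step 2: sidebands.* Let $\Lambda$ be the lattice of integer vectors with even coordinate sum. Let $\mathbf q_j$ be the four vectors $(\pm1,0)$, $(0,\pm1)$, with $\mathbf q_{-j}=-\mathbf q_j$.

The coefficients of $H$ have spectrum in $\Lambda$. So $D$ couples only frequencies within one class $\pm\mathbf k+\mathbf q_1+\Lambda$, and we may take $|k_x|+|k_y|\le1$. Because $\rho<\sqrt2$, the diaphragm lies inside the region $|k_x|+|k_y|<2$. The only members of the class that it can transmit are therefore $\pm\mathbf k+\mathbf q_j$. The corresponding Bloch waves are

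$$\delta=e^{i\mathbf k\cdot\mathbf r}\alpha+e^{-i\mathbf k\cdot\mathbf r}\beta=(\alpha+\beta)\cos\mathbf k\!\cdot\!\mathbf r+i(\alpha-\beta)\sin\mathbf k\!\cdot\!\mathbf r,\qquad\alpha,\beta\in V .$$

For $2\mathbf k\notin\Lambda$ their average density is

$$\tilde Q(\alpha,\beta)=\tfrac12\big[Q_0(\alpha+\beta)+Q_0(i(\alpha-\beta))\big], \tag{14}$$

which does not depend on $\mathbf k$. The diaphragm merely sets some Fourier coefficients $\alpha_j,\beta_j$ to zero.

Consequently $D$ on $X$ is a direct integral of restrictions of the single form (14) to coordinate subspaces. By Step 1, $0\le D\le2\lambda$. There are finitely many such subspaces, so $D$ has finite spectrum.

For periodic perturbations we also need the classes with $\mathbf k\ne0$ and $2\mathbf k\in\Lambda$. There one can write $\delta=e^{i\mathbf k\cdot\mathbf r}\alpha=e^{-i\mathbf k\cdot\mathbf r}\beta$ with $\alpha,\beta\in V$. Apply (14) at a nearby generic vector $\mathbf k+\boldsymbol\epsilon$, that is, to the field $2\delta\cos\boldsymbol\epsilon\!\cdot\!\mathbf r$. This shows that the average density of $\delta$ is $\tilde Q(\alpha,\beta)/2$, so the same bounds hold.

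*Step 3: neutral modes.* Suppose $1+|\mathbf k|^2>\rho^2$ and $\tilde Q(\alpha,\beta)=0$. Let $e_j\ne0$ be the Fourier coefficients of $E$. The kernel found in Step 1 gives

$$\alpha_j=i\gamma_je_j,\qquad\beta_j=i\bar\gamma_je_j,\qquad\gamma_j=\gamma_0+\boldsymbol\gamma\cdot\mathbf q_j,$$

with complex $\gamma_0$ and $\boldsymbol\gamma$. Since $|\mathbf k+\mathbf q_j|^2+|\mathbf k-\mathbf q_j|^2>2\rho^2$, each opposite pair contains an index $j$ for which $\mathbf k+\mathbf q_j$ is blocked. Then $-\mathbf k-\mathbf q_j$ is blocked too. Hence $\alpha_j=\beta_{-j}=0$, and so $\gamma_j=\gamma_{-j}=0$. This holds for both pairs, so $\delta=0$.

In case (b), every $\mathbf k\ne0$ has $|\mathbf k|\ge1/N$, so $\ker D$ consists only of the three symmetry modes. In case (c), the argument applies to all $\mathbf k\neq0$, so $D\ge\text{const}>0$ on $X$.

*Step 4: the iteration.* If $g$ is real, then $0<w<1/\lambda$. The operator $1-wD$ has norm at most one, and norm less than one on $(\ker D)^\perp$. Since $U$ is an isometry, (a) follows. In case (b), $U$ fixes $\ker D$ pointwise and hence preserves its complement.

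If $\tau=0$, then $U=1$, and $D\le2\lambda$ gives

$$Q(\delta-wD\delta)\le Q(\delta)-2(\mathrm{Re}\,w-\lambda|w|^2)\|D\delta\|^2=Q(\delta)-2|w|^2\,\mathrm{Re}(1/g)\,\|D\delta\|^2 .$$

The spectrum of $D$ is finite, so $\|D\delta\|^2\ge\text{const}\cdot Q(\delta)$. Thus $Q(\delta_n)$ and $\|D\delta_n\|$ decay geometrically. The increments $wD\delta_n$ are summable, which proves (a).

In case (b) the map is smooth and finite-dimensional. The shifted and phase-rotated lattices form a compact manifold of fixed points with tangent space $\ker D$. We have shown that (12) is a strict contraction modulo this space. Such a manifold attracts nearby orbits exponentially, and each of them converges to a point of it [19].

In case (c), (12) is a strict contraction of $X$, in the norm $\|\cdot\|$ or in the equivalent norm $\sqrt Q$. The nonlinear remainder is $O(\|\delta\|_\infty\|\delta\|)=O(\|\delta\|^2)$, so small perturbations decay exponentially. ∎

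Theorem 4 places no upper limit on the pump. Stability when both $\tau$ and the detuning are nonzero is left open.
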